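\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{coro}{Corollary}
\theoremstyle{remark}
\newtheorem*{obs}{Observation}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\re}{Re}

\title{Inner Functions with Derivatives in Hardy and\\ Weak Hardy Spaces of Any Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For every $p>0$, the inner functions whose derivative is in $H^p$, in weak $H^p$ or in the Nevanlinna class are described in terms of the location of their zeros and of their singular measure. For $p=1$ we find the asymptotically sharp relations between the weak norm of the derivative and the number of zeros in dyadic annuli. For $p=1/2$ we prove a weak type inequality with the best constant.
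\end{abstract}

\section{Introduction}\label{s1}

Let $\D$ be the unit disc, let $m$ be normalized length on the unit circle $\T$ and write $|E|=m(E)$. For $0<p<\infty$, the Hardy space $H^p$ and the weak Hardy space $H^p_w$ consist of the analytic functions in $\D$ for which, respectively,
$$
\|f\|_{H^p}^p=\sup_{r<1}\int_\T|f(r\xi)|^p\,dm(\xi),\qquad
\|f\|_{H^p_w}^p=\sup_{r<1,\ \lambda>0}\lambda^p\,|\{\xi:|f(r\xi)|>\lambda\}|
$$
is finite. Both are contained in the Nevanlinna class $\cN$. Up to a unimodular constant, an inner function $\Theta$ is the product of a Blaschke product with zeros $\{z_n\}$, repeated according to multiplicity, and a singular factor
$$
S_\mu(z)=\exp\left(-\int_\T\frac{\zeta+z}{\zeta-z}\,d\mu(\zeta)\right).
$$
We collect these data in the measure $\sigma=\sum(1-|z_n|^2)\delta_{z_n}+2\mu$ on $\overline{\D}$. Ahern and Clark \cite{AC} proved that the angular derivative of $\Theta$ satisfies
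\begin{equation}\label{AC}
|\Theta'(\xi)|=\int_{\overline{\D}}\frac{d\sigma(z)}{|\xi-z|^2},\qquad \xi\in\T,
\end{equation}
where the left side is taken to be $\infty$ if the angular derivative does not exist. They also proved that $\Theta'\in H^{1/2}$ forces $\mu=0$.

For a Blaschke product $B$, put
$$
M(B)=\sup_{k\ge0}\#\{n:2^{-k-1}<1-|z_n|\le2^{-k}\}.
$$
Cima and Nicolau \cite{CN} called $B$ exponential if $M(B)<\infty$, and showed that this happens exactly when $B'\in H^1_w$. A version for weak Besov spaces is in \cite{GN1}. When $p<1$ the arguments of the zeros matter. For $1/2<p<1$, after work of Protas \cite{Pr}, Ahern \cite{Ah} and Cohn \cite{Co}, Gr\"ohn and Nicolau \cite{GN2} proved that $B'\in H^p$ if and only if the sum of $(1-|z_n|)^{-1}$ over the zeros in the Stolz angle at $\xi$ is an $L^p$ function of $\xi$. They pointed out that their theorem fails for $p\le1/2$. For $p<1/2$, Ivrii and Nicolau \cite{IN} gave necessary conditions and sufficient conditions for $S_\mu'\in H^p$ in terms of Beurling--Carleson sets. There is a gap between them, and Fang and He \cite{FH} recently found further endpoint counterexamples. Inner functions with $\Theta'\in\cN$ have been described through their critical structure \cite{Iv} and their M\"obius distortion \cite{BN}. To our knowledge, no geometric description in terms of $\sigma$ was known for any $p\le1/2$, or for $\cN$.

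We give a description which is valid for all exponents and all inner functions. It has two forms. For an arc $I\subseteq\T$, consider the box $Q(I)=\{r\xi:\xi\in I,\ 1-|I|\le r\le1\}$ and its top half $T(I)=\{z\in Q(I):1-|z|>|I|/2\}$. Let $N(I)$ be the number of zeros in $T(I)$. Dyadic arcs are taken half open, so that their top halves form a partition of $\D$. For a dyadic arc $I$ put
\begin{equation}\label{d}
d(I)=\frac{\sigma(Q(I))}{|I|^2}+\sum_{J\supseteq I,\ J\text{ dyadic}}\frac{N(J)}{|J|}.
\end{equation}
Let $\cM_\lambda$ be the family of maximal dyadic arcs with $d(I)>\lambda$, and let $L(\lambda)$ be their total length.

The second form does not depend on a dyadic grid. A countable family of arcs $\{I_j\}$ is \emph{$\lambda$-admissible} if
\begin{enumerate}
\item[(a)] $\sigma(Q(I_j))\le\lambda|I_j|^2$ for every $j$;
\item[(b)] $\mu$ is carried by $\bigcup I_j$ and, for every arc $I$, at most $\lambda|I|$ zeros lie in $Q(I)\setminus\bigcup Q(I_j)$.
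\end{enumerate}
By convention $\{\T\}$, which satisfies (b), is always admissible. Let $\Lambda(\lambda)$ be the infimum of $\sum|I_j|$ over the $\lambda$-admissible families. Both $L$ and $\Lambda$ are nonincreasing and at most $1$.

\begin{theorem}\label{t1}
Let $\Theta$ be an inner function and $0<p<\infty$. Then
\begin{gather*}
\|\Theta'\|_{H^p_w}^p\asymp\sup_{\lambda>0}\lambda^pL(\lambda)\asymp\sup_{\lambda>0}\lambda^p\Lambda(\lambda),\\
\|\Theta'\|_{H^p}^p\asymp\int_0^\infty\lambda^{p-1}L(\lambda)\,d\lambda\asymp\int_0^\infty\lambda^{p-1}\Lambda(\lambda)\,d\lambda,
\end{gather*}
with constants depending only on $p$. Moreover, $\Theta'\in\cN$ if and only if $\int_1^\infty L(\lambda)\,d\lambda/\lambda<\infty$, and the same holds with $\Lambda$ in place of $L$.
\end{theorem}

The sum in \eqref{d} is a dyadic version of the Stolz angle sum of \cite{GN2}. The first term is the additional one needed for $p\le1/2$. The definition of $\Lambda$ is modelled on the super level measures of Do and Thiele \cite{DT}. Above the exponent $1/2$ only the lengths of the boxes matter, and the condition takes a form close to that of \cite{CN}.

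\begin{coro}
Let $1/2<p<1$ and let $\Theta$ be an inner function. Then $\Theta'\in H^p_w$ if and only if $\Theta$ is a Blaschke product and there is $C>0$ such that, for every $n\ge1$, all but at most $n$ of its zeros can be covered by boxes $Q(I_j)$ with $\sum|I_j|\le Cn^{-p/(1-p)}$.
\end{coro}

For $p=1$, Theorem~\ref{t1} gives a quantity comparable to the weak norm of $B'$. The number $M(B)$ is not such a quantity: a logarithm is lost in each direction. Put
$$
W(B)=\sup_{\lambda>0}\lambda\,|\{\xi\in\T:|B'(\xi)|>\lambda\}|.
$$
The next result is the sharp quantitative form of the theorem of Cima and Nicolau.

\begin{theorem}\label{t2}
A Blaschke product has $W(B)<\infty$ if and only if $M(B)<\infty$. As $M\to\infty$,
$$
\inf_{M(B)=M}W(B)=(1+o(1))\frac{M}{\log M},\qquad
\sup_{M(B)=M}W(B)=(1+o(1))\,M\log_2M.
$$
\end{theorem}

Singular factors first appear in $H^{1/2}_w$. Put $\kappa(\mu)=\sum_{\zeta}(\mu(\{\zeta\})/2)^{1/2}$ if $\mu$ is purely atomic, and $\kappa(\mu)=\infty$ otherwise. Square roots of the masses already occur in Ahern's study of the mean modulus \cite{Ah}. Here they give the best constant and the exact asymptotics.

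\begin{theorem}\label{t3}
Let $\Theta$ be an inner function. For every $\lambda>0$,
\begin{equation}\label{sharp}
\lambda^{1/2}\,|\{\xi\in\T:|\Theta'(\xi)|>\lambda\}|\le\kappa(\mu)+\sum_n\left(\frac{1-|z_n|}{1+|z_n|}\right)^{1/2}.
\end{equation}
Furthermore,
\begin{equation}\label{lim}
\liminf_{\lambda\to\infty}\lambda^{1/2}\,|\{\xi\in\T:|\Theta'(\xi)|>\lambda\}|\ge\frac2\pi\,\kappa(\mu).
\end{equation}
If $\sum(1-|z_n|)^{1/2}<\infty$, the limit exists and equals $2\kappa(\mu)/\pi$. In particular, $S_\mu'\in H^{1/2}_w$ if and only if $\kappa(\mu)<\infty$.
\end{theorem}

Equality holds in \eqref{sharp} at $\lambda=\min_\T|\Theta'|$ when $\Theta$ has a single zero or a single atom. So none of the weights can be lowered.

For singular inner functions, Theorem~\ref{t1} holds level by level. It also decides which measures can be split into pieces with derivative in $H^p$, a property studied in \cite{IN} and \cite{FH}. Let $I_k(\zeta)$ be the dyadic arc of length $2^{-k}$ containing $\zeta$. For $\mu\neq0$ put
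$$
A_k(\zeta)=\max_{0\le j\le k}4^j\mu(I_j(\zeta)),\qquad V_\mu(\zeta)=\sum_{k\ge0}\frac{2^k}{A_k(\zeta)^{1-p}}.
$$
This function plays the role of the Wolff potential in \cite{HW}.

\begin{theorem}\label{t4}
Let $\mu\ne0$ be a positive singular measure.
\begin{enumerate}
\item[(i)] $|\{\xi\in\T:|S_\mu'(\xi)|>\lambda\}|\asymp L(\lambda)$ for all $\lambda>0$, with absolute constants.
\item[(ii)] Let $0<p<1/2$. Then $S'_\mu\in H^p$ if and only if $\int V_\mu\,d\mu<\infty$. The restriction of $\mu$ to $\{V_\mu<\infty\}$ is the largest measure dominated by $\mu$ which is a countable sum of positive measures $\nu$ with $S_\nu'\in H^p$.
\end{enumerate}
\end{theorem}

\section{Derivatives and coverings of the zeros}\label{s2}

Here we prove Theorem~\ref{t1} and the Corollary. For a positive measure $\tau$ on $\overline\D$ put $F_\tau(\xi)=\int|\xi-z|^{-2}d\tau(z)$, and let $F=F_\sigma$. The Poisson kernel $P_z(\xi)=(1-|z|^2)/|\xi-z|^2$ has integral $1$ and is at most $2/(1-|z|)$. We will use the elementary estimates
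\begin{gather}
|\xi-z|\le8|I|,\qquad \xi\in I,\ z\in Q(I),\label{near}\\
|\xi-r\zeta|\ge\tfrac{1+r}2\,|\xi-\zeta|,\qquad \xi,\zeta\in\T,\ 0\le r\le1.\label{far}
\end{gather}
The second follows from $|\xi-r\zeta|^2=(1-r)^2+r|\xi-\zeta|^2$.

One has $|\Theta'(r\xi)|\le4F(\xi)$ for $0<r<1$ (see \cite{AC} or \cite[Theorem~4.15]{Ma}). If $\Theta'\in\cN$, then $|\Theta'(r\xi)|\to F(\xi)$ almost everywhere, by \eqref{AC}. With Fatou's lemma, this shows that the $H^p$ and $H^p_w$ quasinorms of $\Theta'$ are comparable to the $L^p$ and weak $L^p$ quasinorms of $F$, and that $\Theta'\in\cN$ if and only if $\log^+F\in L^1$. So we only need to study the distribution of $F$.

The first auxiliary result is a Calder\'on--Zygmund type estimate.

\begin{lemma}\label{l1}
Let $\tau=\sum\tau_j$, where $\tau_j$ is a positive measure carried by $Q(I_j)$. Then for $\lambda>0$,
$$
|\{F_\tau>\lambda\}|\le4\sum_j\left(|I_j|+(\|\tau_j\|/\lambda)^{1/2}\right).
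$$
\end{lemma}

\begin{proof}
Put $\ell_j=|I_j|+(\|\tau_j\|/\lambda)^{1/2}$. We may assume $\sum\ell_j<1/4$. Let $J_j$ be the arc of length $3\ell_j$ concentric with $I_j$. If $z\in Q(I_j)$ and $\xi\notin J_j$, the normalized arc distance $t$ between $\xi$ and $z/|z|$ is at least $\ell_j$, and \eqref{far} gives $|\xi-z|\ge\sin\pi t\ge2t$. Hence
$$
\int_{\T\setminus J_j}F_{\tau_j}\,dm\le2\|\tau_j\|\int_{\ell_j}^\infty\frac{dt}{4t^2}\le\frac{\lambda\ell_j}2 .
$$
Now apply Chebyshev's inequality on $\T\setminus\bigcup J_j$ and add $\sum|J_j|=3\sum\ell_j$.
\end{proof}

\begin{lemma}\label{l2}
Let $Z$ be a finite sequence in $\D$ with at most $A|I|$ points in each box $Q(I)$. Then for $1<q<\infty$,
$$
\int_\T\Big(\sum_{z\in Z}P_z\Big)^q dm\le C_q\,A^{q-1}\,\#Z .
$$
\end{lemma}

\begin{proof}
Let $q'$ be the conjugate exponent, let $\|g\|_{q'}\le1$ and let $u$ be the Poisson integral of $g$. Carleson's embedding theorem \cite[Chapters I and II]{Ga} gives $\sum_Z|u(z)|^{q'}\le C_qA$. So
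$$
\Big|\int_\T g\sum_{z\in Z}P_z\,dm\Big|=\Big|\sum_{z\in Z}u(z)\Big|\le(\#Z)^{1/q}(C_qA)^{1/q'},
$$
and the lemma follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
We will show that for all $\lambda>0$ and $s\ge1$,
\begin{gather}
\Lambda(5\lambda)\le L(\lambda)\le|\{F>\lambda/200\}|,\label{low}\\
|\{F>\lambda\}|\le\frac{C_s}{\lambda^s}\int_0^\lambda t^{s-1}\Lambda(t)\,dt.\label{up}
\end{gather}
These estimates imply the theorem. Indeed, \eqref{low} bounds the quantities defined by $\Lambda$ by those defined by $L$, and these by the ones defined by $F$. For the converse, use \eqref{up} with $s=p+1$. If $\Lambda(t)\le At^{-p}$ for all $t$, it gives $|\{F>\lambda\}|\le C_sA\lambda^{-p}$. By Fubini's theorem it also gives
$$
\int_0^\infty\lambda^{p-1}|\{F>\lambda\}|\,d\lambda\le C_s\int_0^\infty t^{p-1}\Lambda(t)\,dt.
$$
Finally, with $s=1$ it gives $\int\log^+F\,dm\le C\big(1+\int_1^\infty\Lambda(t)\,dt/t\big)$.

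\medskip
\noindent\emph{Necessity: proof of \eqref{low}.}
Let $I$ be dyadic and $\xi\in I$. By \eqref{near}, $\sigma(Q(I))/|I|^2\le64F(\xi)$. Also $P_z(\xi)\ge1/(128|J|)$ if $\xi\in J$ and $z\in T(J)$, so that
\begin{equation}\label{stolz}
\sum_{J\ni\xi,\ J\text{ dyadic}}\frac{N(J)}{|J|}\le128F(\xi).
\end{equation}
Thus $d(I)\le200F(\xi)$, which proves the second inequality in \eqref{low}.

For the first one we check that $\cM_\lambda$ is $5\lambda$-admissible. We may assume $\cM_\lambda\ne\{\T\}$. Call a dyadic arc \emph{free} if it is not contained in an arc of $\cM_\lambda$. Free arcs have $d\le\lambda$. The parent of an arc $I\in\cM_\lambda$ is free, and hence
\begin{equation}\label{parent}
\sigma(Q(I))\le4\lambda|I|^2,\qquad I\in\cM_\lambda.
\end{equation}
This gives (a). For each $k$, the set $\T\setminus\bigcup\cM_\lambda$ is covered by at most $2^k$ free arcs of length $2^{-k}$, each of $\mu$-measure at most $\lambda4^{-k}$. So this set is $\mu$-null. Next, the free arcs containing a given point form a chain, and therefore
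\begin{equation}\label{free}
\sum_{J\ni\xi,\ J\text{ free}}\frac{N(J)}{|J|}\le\lambda,\qquad\xi\in\T.
\end{equation}
A zero which is not covered by the boxes of $\cM_\lambda$ lies in $T(J)$ for a free arc $J$. If it also lies in $Q(I)$, where $I$ is any arc, then $J$ meets $I$ and $|J|<2|I|$. So $J$ is contained in the concentric arc $5I$. Integrating \eqref{free} over $5I$, we see that there are at most $5\lambda|I|$ such zeros. This proves (b).

\medskip
\noindent\emph{Sufficiency: proof of \eqref{up}.}
As in \cite{GN2}, we split the zeros into layers. Fix $\eta>0$. For $k\ge0$ put $\lambda_k=2^{-k}\lambda$ and choose a $\lambda_k$-admissible family $\cF_k$ of total length $\ell_k\le\Lambda(\lambda_k)+\eta$. Let $U_k$ be the union of its boxes.

Let $\tau$ be the restriction of $\sigma$ to $U_0$. Assign each point of $U_0$ to the first box of $\cF_0$ which contains it. Then (a) and Lemma~\ref{l1} give
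$$
|\{F_\tau>\lambda\}|\le8\ell_0 .
$$
This is trivially true also when $\cF_0=\{\T\}$.

By (b), the measure $\sigma-\tau$ comes only from zeros. When $\lambda_k<1$, condition (b) with $I=\T$ shows that $U_k$ contains all the zeros. So the zeros outside $U_0$ can be split into disjoint sequences $Z_k\subseteq U_{k+1}\setminus U_k$, $k\ge0$. By (b) for $\cF_k$, every box $Q(I)$ contains at most $\lambda_k|I|$ points of $Z_k$. Applying this to the arcs of $\cF_{k+1}$ gives $\#Z_k\le\lambda_k\ell_{k+1}$. Put $G_k=\sum_{z\in Z_k}P_z$. Lemma~\ref{l2} with $q=2s$ yields $\int G_k^{2s}\,dm\le C_s\lambda_k^{2s}\ell_{k+1}$, and so
$$
|\{G_k>2^{-k/2}\lambda\}|\le C_s\,2^{-ks}\ell_{k+1}.
$$
We have $F=F_\tau+\sum G_k$ and $\sum2^{-k/2}<4$. Adding the estimates and letting $\eta\to0$, we obtain
$$
|\{F>5\lambda\}|\le C_s\sum_{k\ge0}2^{-ks}\Lambda(\lambda_k)\le\frac{C_s'}{\lambda^s}\int_0^\lambda t^{s-1}\Lambda(t)\,dt,
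$$
because $\Lambda$ is nonincreasing. Replacing $\lambda$ by $\lambda/5$ gives \eqref{up}.
\end{proof}

\begin{proof}[Proof of the Corollary]
Assume $\Theta'\in H^p_w$. Since $H^p_w\subset H^{1/2}$, we have $\mu=0$. By Theorem~\ref{t1}, $\cM_\lambda$ has total length at most $C\lambda^{-p}$. By \eqref{stolz} and \eqref{free}, the number of zeros outside its boxes is at most
$$
\sum_{J\text{ free}}N(J)\le\int_\T\min(\lambda,128F)\,dm\le C'\lambda^{1-p}.
$$
Choose $\lambda$ so that $C'\lambda^{1-p}=n$.

Conversely, for each $k\ge0$ take a family $\cF_k$ of total length at most $C2^{-kp}$ such that the union $U_k$ of its boxes misses at most $2\cdot2^{k(1-p)}$ zeros. Fix $\lambda=2^K$, $K\ge0$. By Chebyshev's inequality, the sum of $P_z$ over the zeros outside $U_K$ exceeds $\lambda$ on a set of measure at most $2\lambda^{-p}$.

Each zero lies in only finitely many $U_k$. Assign each zero in $U_K$ to a box $Q(I)$ containing it, with $I\in\cF_k$ and $k\ge K$ as large as possible. Let $n_I$ be the number of zeros assigned to $Q(I)$. Their mass is at most $2n_I|I|$. They lie outside $U_{k+1}$, so $\sum_{I\in\cF_k}n_I\le4\cdot2^{k(1-p)}$. By Lemma~\ref{l1} and the Cauchy--Schwarz inequality, the sum of $P_z$ over the zeros in $U_K$ exceeds $\lambda$ on a set of measure at most
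$$
C\sum_{k\ge K}\left(2^{-kp}+\lambda^{-1/2}\,2^{k(1/2-p)}\right)\le C'\lambda^{-p},
$$
since $p>1/2$. Hence $F$ is in weak $L^p$.
\end{proof}

\begin{obs}
The following examples show the limits of these statements. Let $n=2^K$.

(1) Neither term of \eqref{d} can be dropped. The second one vanishes for singular inner functions. On the other hand, place $n$ equally spaced zeros on each circle $|z|=1-2^{-k}$, $1\le k\le K$. The first term is then always at most $4n$, while $F\ge Kn/128$ everywhere by \eqref{stolz}.

(2) The average in \eqref{up} cannot be replaced by $CL(\lambda/C)$ or by $C\Lambda(\lambda/C)$. For $1\le k\le K$, put a zero of multiplicity $n2^{-k}$ at $(1-2^{-k})\exp(2\pi i2^{-k})$. These points lie in the top halves of disjoint dyadic arcs, and $d(I)\le3n$ for all $I$. So $L(3n)=\Lambda(15n)=0$, while $F(1)\ge Kn/64$ and $F$ is continuous.

(3) The Corollary fails for $p=1/2$. Take consecutive arcs of lengths $1/j$, $j\ge2$, and put a zero of modulus $1-j^{-2}$ over the $j$-th arc. The covering condition holds. But every point lies in infinitely many of these arcs, so $F\equiv\infty$ by \eqref{near}.
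\end{obs}

\section{Sharp bounds for exponential Blaschke products}\label{s3}

We now turn to Theorem~\ref{t2}. The logarithms in it have the same origin as the one in the addition lemma for weak $L^1$ of Stein and Weiss \cite{SW}. The extremal examples come from the following approximation result, in which $\T$ is identified with $\mathbb{R}/\mathbb{Z}$.

\begin{lemma}\label{l3}
Let $0<\delta\le1/2$. Let $f\ge0$ be a function on $\T$ of total variation $v$, vanishing outside an arc $J$, whose integral is a positive integer $M$. Then there are points $z_1,\dots,z_M$ of modulus $1-\delta$ such that
$$
\Big\|\sum_nP_{z_n}-f\Big\|_1\le C\left(|J|/\delta+(\delta Mv)^{1/2}\right).
$$
\end{lemma}

\begin{proof}
Split $J$ into arcs $J_1,\dots,J_M$ on each of which $f$ has integral $1$. Pick $x_n\in J_n$ and put $z_n=(1-\delta)e^{2\pi ix_n}$. The kernel $P=P_{1-\delta}$ has variation at most $4/\delta$, so $\|P(\cdot-x)-P(\cdot-y)\|_1\le4|x-y|/\delta$. Therefore
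$$
\Big\|\sum_nP_{z_n}-P*f\Big\|_1\le\sum_n\int_{J_n}f(y)\,\|P(\cdot-x_n)-P(\cdot-y)\|_1\,dy\le\frac{4|J|}\delta.
$$
Also $\|f(\cdot-t)-f\|_1\le\min(2M,v|t|)\le(2Mv|t|)^{1/2}$, and $P(t)\le2\min(1/\delta,\delta/t^2)$ for $|t|\le1/2$. Integrating in $t$ gives $\|P*f-f\|_1\le C(\delta Mv)^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
Fix $0<\varepsilon<1/16$. Below, $C$ denotes absolute constants.

\medskip
\noindent\emph{Lower bound.} Suppose that $N\ge1$ zeros satisfy $\delta/2<1-|z_n|\le\delta$, where $\delta=2^{-k}$, and let $G\le F$ be the sum of their Poisson kernels. Then $\int G\,dm=N$ and $G\le4N/\delta$. Each of these zeros lies in a box over an arc of length $\delta$, so Lemma~\ref{l1} gives $|\{G>t\}|\le4N(\delta+(2\delta/t)^{1/2})$. Use this for $t\le\varepsilon^2/\delta$, and use $|\{G>t\}|\le W(B)/t$ for larger $t$. We get
$$
N=\int_0^{4N/\delta}|\{G>t\}|\,dt\le16\varepsilon N+W(B)\log(4N/\varepsilon^2).
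$$
So $W(B)<\infty$ implies $M=M(B)<\infty$, and then
\begin{equation}\label{Wlow}
W(B)\ge\frac{(1-16\varepsilon)M}{\log(4M/\varepsilon^2)}.
\end{equation}

\noindent\emph{Upper bound.} Let $M=M(B)<\infty$ and $\lambda>0$. Write $F=F_1+F_2+F_3$, according to whether $1-|z_n|$ is larger than $8M/(\varepsilon\lambda)$, lies in $(1/\lambda,8M/(\varepsilon\lambda)]$, or is at most $1/\lambda$. Every interval $(x,2x]$ contains at most $2M$ of the numbers $1-|z_n|$. Summing a geometric series, we get $F_1\le\varepsilon\lambda$. The second group has at most $M(\log_2(M/\varepsilon)+5)$ zeros, and this bounds $\int F_2\,dm$. For the third group, Lemma~\ref{l1} with one box for each zero gives $|\{F_3>\varepsilon\lambda\}|\le CM\varepsilon^{-1/2}/\lambda$. Applying Chebyshev's inequality to $F_2$ at the level $(1-2\varepsilon)\lambda$, we obtain
\begin{equation}\label{Wup}
W(B)\le\frac{M(\log_2(M/\varepsilon)+5)}{1-2\varepsilon}+\frac{CM}{\varepsilon^{1/2}}.
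\end{equation}

\noindent\emph{Sharpness of \eqref{Wup}.} Let $K$ be the integer part of $\log_2M$ and let $\lambda\ge2KM$ be a power of $2$. Take disjoint arcs $J_1,\dots,J_K$ of length $M/\lambda$. Apply Lemma~\ref{l3} to $\lambda\mathbf 1_{J_i}$ with $\delta=2^i/\lambda$, and let $B$ have all the resulting points as zeros. Then $M(B)=M$ and
$$
\Big\|F-\lambda\mathbf 1_{\bigcup J_i}\Big\|_1\le C\sum_{i=1}^K\left(M2^{-i}+(2^iM)^{1/2}\right)\le CM.
$$
Hence $|\{F>(1-\varepsilon)\lambda\}|\ge(K-C/\varepsilon)M/\lambda$, so $W(B)\ge(1-\varepsilon)(K-C/\varepsilon)M$.

\medskip
\noindent\emph{Sharpness of \eqref{Wlow}.} For large $M$, put $a=(\log M)^3/M$, $b=(\log M)^{-2}$ and
$$
A=\frac M{\log(b/a)}=(1+o(1))\frac M{\log M}.
$$
Let $f(x)=A/x$ on $[a,b]$ and $f=0$ elsewhere. It has integral $M$ and variation $2A/a$, and $|\{f>t\}|\le A/t$. Lemma~\ref{l3} with $\delta=1/M$ gives a Blaschke product with $M(B)=M$ and $\|F-f\|_1\le CM/(\log M)^2$. Thus
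$$
W(B)\le\frac A{1-\varepsilon}+\frac{CM}{\varepsilon(\log M)^2}.
$$
In all four estimates, let $M\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{A Boole type inequality}\label{s4}

Theorem~\ref{t3} rests on the next lemma. It is a counterpart, for the kernel $|\xi-\zeta|^{-2}$, of Boole's formula for the Cauchy kernel. We use a subharmonic function, as is customary for sharp estimates of conjugate functions.

\begin{lemma}\label{l4}
Let $\zeta_1,\dots,\zeta_N\in\T$, let $c_1,\dots,c_N>0$ and put $R(\xi)=\sum4c_j^2/|\xi-\zeta_j|^2$. Then $|\{R\ge1\}|\le\sum c_j$.
\end{lemma}

If $\sum c_j<1$, the lemma gives a point where $R<1$. This consequence is the planar case of the weighted polarization inequality of Galicer, Ortega-Moreno and Pinasco \cite{GOP}. For equal weights it is due to Ambrus, Ball and Erd\'elyi \cite{ABE}.

\begin{proof}
Since $(c^2+c'^2)^{1/2}\le c+c'$, we may assume that the points are distinct. Put $g_j(z)=c_j(\zeta_j+z)/(\zeta_j-z)$. The rational function $\sum(c_j^2-g_j^2)$ vanishes at the origin and agrees with $R$ on $\T$. We call it $R$ as well.

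Let $h(w)=\re\sqrt w$, where the root is chosen with nonnegative real part. This function is continuous and nonnegative, vanishes on $(-\infty,0]$ and is harmonic elsewhere. So it is subharmonic in $\mathbb C$. If $a$ and $b$ have nonnegative real parts, then $|\re a-\re b|$ is at most both $|a-b|$ and $|a+b|$. Hence
\begin{equation}\label{holder}
|h(w)-h(w')|\le|w-w'|^{1/2}.
\end{equation}
Consider the subharmonic function
$$
u=h(1-R)-\sum_j\re g_j
$$
in $\D$. Near $\zeta_j$ we have $1-R=g_j^2+O(1)$, and $h(g_j^2)=\re g_j$. So \eqref{holder} shows that $u$ is bounded. It extends continuously to $\T\setminus\{\zeta_j\}$, with values $(1-R)_+^{1/2}$. Therefore
$$
1-\sum_jc_j=u(0)\le\int_\T(1-R)_+^{1/2}\,dm\le|\{R<1\}|.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
An atom of $\mu$ at $\zeta$ contributes $4c^2/|\xi-\zeta|^2$ to $F$, where $c=(\mu(\{\zeta\})/2)^{1/2}$. By \eqref{far}, a zero $r\zeta$ contributes at most $4c^2/|\xi-\zeta|^2$, where $c=((1-r)/(1+r))^{1/2}$. Apply Lemma~\ref{l4} to finite partial sums, with the weights $c/\lambda^{1/2}$, and pass to the limit. This proves \eqref{sharp}.

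Suppose that $G$ is the contribution to $F$ of finitely many zeros and of finitely many atoms $\zeta_j$, the atoms having weights $c_j$. Then $G=4c_j^2/|\xi-\zeta_j|^2+O(1)$ near $\zeta_j$, and $G$ is bounded away from the atoms. For large $\lambda$, the set where $4c_j^2/|\xi-\zeta_j|^2>\lambda$ has measure $(2/\pi)\arcsin(c_j\lambda^{-1/2})$. So
\begin{equation}\label{fin}
\lim_{\lambda\to\infty}\lambda^{1/2}|\{G>\lambda\}|=\frac2\pi\sum_jc_j.
\end{equation}
Since $F\ge G$, this proves \eqref{lim} when $\mu$ is purely atomic.

Assume now that $\mu$ has a continuous part $\nu\ne0$, and form $\cM_\lambda$ and $L$ for the function $S_\nu$. For large $\lambda$, the arcs $I\in\cM_\lambda$ carry $\nu$ and satisfy $\lambda|I|^2<2\nu(I)\le4\lambda|I|^2$, by \eqref{parent}. Hence
$$
(2\lambda)^{1/2}L(\lambda)\ge\sum_{I\in\cM_\lambda}\nu(I)^{1/2}\ge\frac{\|\nu\|}{\sup_{I\in\cM_\lambda}\nu(I)^{1/2}}.
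$$
The lengths of these arcs tend to $0$ uniformly as $\lambda\to\infty$, and $\nu$ has no atoms. So the right side tends to infinity. By \eqref{low} and $F\ge F_{2\nu}$, the left side of \eqref{lim} is infinite.

It remains to find the limit when the right side of \eqref{sharp} is finite. Given $0<\varepsilon<1$, choose $G$ as above so that the weights of the omitted zeros and atoms add up to less than $\varepsilon$. By \eqref{sharp}, $\lambda^{1/2}|\{F-G>\varepsilon\lambda\}|\le\varepsilon^{1/2}$. Using \eqref{fin} at the level $(1-\varepsilon)\lambda$, we get
$$
\limsup_{\lambda\to\infty}\lambda^{1/2}|\{F>\lambda\}|\le\frac{2\kappa(\mu)}{\pi(1-\varepsilon)^{1/2}}+\varepsilon^{1/2}.
$$
Let $\varepsilon\to0$.
\end{proof}

\section{Derivatives of singular inner functions}\label{s5}

In this last section $\Theta=S_\mu$, so that $d(I)=2\mu(I)/|I|^2$.

\begin{proof}[Proof of Theorem~\ref{t4}]
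(i) The arcs of $\cM_\lambda$ carry $\sigma$. So \eqref{parent} and Lemma~\ref{l1} give
$$
|\{F>t\}|\le4\left(1+2(\lambda/t)^{1/2}\right)L(\lambda),\qquad t,\lambda>0,
$$
which is trivially true also when $\cM_\lambda=\{\T\}$. Thus $|\{F>\lambda\}|\le12L(\lambda)$. Combining the same estimate with \eqref{low},
$$
L(\lambda)\le|\{F>\lambda/200\}|\le CL(200\lambda)\le C|\{F>\lambda\}|.
$$

(ii) For $\lambda\ge\|\mu\|$, let $h_\lambda(\zeta)$ be the sum of $2^k$ over the $k\ge0$ with $A_k(\zeta)\le\lambda$. Since $A_k\ge\|\mu\|$,
\begin{equation}\label{V}
\int_{\|\mu\|}^\infty\lambda^{p-2}h_\lambda(\zeta)\,d\lambda=\frac{V_\mu(\zeta)}{1-p}.
\end{equation}
An arc $I\in\cM_{2\lambda}$ has $|I|\le1/2$ and $\lambda|I|^2<\mu(I)\le4\lambda|I|^2$. On it, $h_\lambda$ equals the constant $|I|^{-1}-1$. Hence
\begin{equation}\label{h}
\frac{\lambda|I|}2\le\int_Ih_\lambda\,d\mu\le4\lambda|I|.
\end{equation}
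These arcs carry $\mu$, so $\lambda L(2\lambda)\asymp\int h_\lambda\,d\mu$. By \eqref{V} and Theorem~\ref{t1}, $S_\mu'\in H^p$ if and only if $\int V_\mu\,d\mu<\infty$.

Suppose $0\ne\nu\le\mu$ and $S_\nu'\in H^p$. Then $V_\mu\le V_\nu$, and $V_\nu$ is finite $\nu$-almost everywhere. So $\nu$ is carried by $\{V_\mu<\infty\}$. It remains to write the restriction of $\mu$ to this set as a countable sum of such measures.

Let $E_n=\{V_\mu\le n\}$. Let $E_{n,k}$ be the set of $\zeta\in E_n$ such that $\mu(I_j(\zeta)\cap E_n)\ge\mu(I_j(\zeta))/2$ for all $j\ge k$. By the martingale convergence theorem, these sets cover $\mu$-almost all of $\{V_\mu<\infty\}$. So it is enough to prove that $S_\nu'\in H^p$ when $\nu$ is the restriction of $\mu$ to a Borel set $E\subseteq E_{n,k}$.

For large $\lambda$, all arcs of $\cM_{2\lambda}$ have length at most $2^{-k}$. Those which meet $E$ form an $8\lambda$-admissible family for $S_\nu$. By \eqref{h} and the definition of $E_{n,k}$, each of them satisfies $\lambda|I|\le4\int_{I\cap E_n}h_\lambda\,d\mu$. So the covering function $\Lambda_\nu$ of $S_\nu$ satisfies
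$$
\Lambda_\nu(8\lambda)\le\frac4\lambda\int_{E_n}h_\lambda\,d\mu
$$
for large $\lambda$. Since $V_\mu\le n$ on $E_n$, identity \eqref{V} gives $\int_0^\infty\lambda^{p-1}\Lambda_\nu(\lambda)\,d\lambda<\infty$. By Theorem~\ref{t1}, $S_\nu'\in H^p$.
\end{proof}

\end{document}
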